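\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\soc}{soc}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\oA}{\overline A}
\newcommand{\oB}{\overline B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}
\title{The Entries in the LR-Tableau as an Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schmidmeier, the number of entries $\ell$ in row $m$ of
the Littlewood-Richardson tableau of an embedding $(A\subset B)$ is both
the multiplicity of a picket in a subfactor and the dimension of a space
of homomorphisms into a picket. We give a short proof. Each of the three
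numbers is the dimension of the intersection of the images of
$p^{\ell-1}A$ and $p^{m-1}B$ in $B/(p^\ell A+p^mB)$. The only tool is
the self-injectivity of $R/(p^m)$; no classification of embeddings is
needed.
\end{abstract}

\maketitle

A subgroup $A$ of a finite abelian $p$-group $B$ gives rise to a chain
of partitions, the types of the groups $B/p^iA$. By the work of Green
and Klein (\cite{klein}, \cite[Chapter~II]{macdonald}), this chain is a
Littlewood-Richardson tableau. Schmidmeier \cite{entries} found out what
a single entry of the tableau says about $(A\subset B)$ as an object of
the category of embeddings.

\smallskip
The purpose of this note is to read off his theorem from one vector
space.

\begin{definition}
Throughout, $R$ is a commutative discrete valuation ring, $p$ generates
its maximal ideal, $k=R/(p)$, and modules have finite length. The
objects of the category $\cS$ are the \emph{embeddings} $(A\subset B)$
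of a submodule in an $R$-module. A morphism
$(A\subset B)\to(A'\subset B')$ is an $R$-linear map $B\to B'$ which
takes $A$ into $A'$. We write $P^m=R/(p^m)$, and call the embeddings
$$P_\ell^m=(p^{m-\ell}P^m\subset P^m),\qquad 0\le\ell\le m,$$
\emph{pickets}. Identifying $P^{m-1}$ with $pP^m$, we have the following
morphisms, whose components are inclusions:
$$g_\ell^m\colon P_{\ell-1}^m\oplus P_\ell^{m-1}\to P_\ell^m
\quad(1\le\ell<m),\qquad
g_m^m\colon P_{m-1}^m\to P_m^m.$$
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{entries}}]\label{main}
Let $\Gamma$ be the LR-tableau of $M=(A\subset B)$, and let
$1\le\ell\le m$. Then these three numbers coincide:
\begin{enumerate}
\item the number of entries $\ell$ in row $m$ of $\Gamma$;
\item the multiplicity of $P_1^m$ as a direct summand of
$$N=\left(\frac{p^{\ell-1}A}{p^\ell A}\subset\frac B{p^\ell A}\right);$$
\item the $k$-dimension of
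$$\Cok\Hom_\cS(M,g_\ell^m)
 =\frac{\Hom_\cS(M,P_\ell^m)}{\Im\Hom_\cS(M,g_\ell^m)}.$$
\end{enumerate}
\end{theorem}

We will see that each of them is the dimension of the following space.

\begin{definition}
For $M=(A\subset B)$ put $\oB=B/(p^\ell A+p^mB)$, let $\oA$ be the image
of $A$ in $\oB$, and set
$$X=p^{\ell-1}\oA,\qquad Y=p^{m-1}\oB,\qquad V_\ell^m(M)=X\cap Y.$$
Both $X$ and $Y$ are killed by $p$, so $V_\ell^m(M)$ is a $k$-vector
space. The construction is functorial and commutes with direct sums.
\end{definition}

\begin{remark}
The proof in \cite{entries} is the simplest earlier one known to us. It
consists of two separate arguments. The equality of (1) and (2) is
deduced from the classification of the embeddings with semisimple
submodule, which is quoted from Klein. The equality of (1) and (3) is
obtained from an alternating sum of the lengths of four Hom-modules;
this sum is evaluated by a short exact sequence of pickets if $\ell<m$,
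and by a second computation if $\ell=m$. The proof below needs neither
the classification nor the alternating sum, and it treats all
$\ell\le m$ together. It also identifies the space in (3), and not only
its dimension: this space is naturally dual to $V_\ell^m(M)$.
Section~\ref{section-form} contains an application.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. The description of morphisms
into a picket as module maps on $B/p^\ell A$ is Observation~3 in
\cite{entries}; we prove it again in one line. The modules $\oB$ are
used to count boxes in \cite[II.3]{macdonald} and in
\cite[Section~2.2]{boundary}, where (1) is written as a difference of
two dimensions. For socle tableaux, entries are counted by means of
intersections with the submodules $p^jB$ in \cite[Section~3.1]{socle}.
The space $V_\ell^m(M)$ is the subfactor which the Zassenhaus lemma
attaches to the filtrations $(p^iA)$ and $(p^jB)$; for $A=\soc B$ and
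$\ell=1$ its dimension is an Ulm invariant of $B$. Accordingly,
Lemma~\ref{split} adapts the classical argument that an element of order
$p$ and finite height lies in a cyclic direct summand, see
\cite{kaplansky}. What we add is the observation that this one space
accounts directly for all three numbers.
\end{remark}

\section{Modules and tableaux}

As in \cite{entries}, the parts of a partition are drawn as columns. So
the \emph{type} of an $R$-module $C$ is the partition $\lambda$ whose
$m$-th row has length
$$\lambda'_m=\dim_k p^{m-1}(C/p^mC).$$
The \emph{LR-tableau} of $(A\subset B)$ is the chain of partitions
$\gamma^i=\type(B/p^iA)$, $i\ge0$, with the entry $\ell$ written in the
boxes of $\gamma^\ell$ which are not in $\gamma^{\ell-1}$. We use
nothing about the tableau beyond this definition.

\smallskip
For $0\le i\le m$, the elements of $P^m$ killed by $p^i$ are exactly the
multiples of $p^{m-i}$. Hence a linear map from the ideal $p^{m-i}P^m$
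to $P^m$ sends the generator $p^{m-i}$ to a multiple of $p^{m-i}$, and
so extends to $P^m$. Baer's criterion, by which a module is injective if
all maps from ideals into it extend to the ring, yields the familiar
fact
\begin{equation}
\text{$P^m$ is an injective $R/(p^m)$-module.}\tag{$*$}
\end{equation}

\section{Splitting off a picket}

\begin{lemma}\label{split}
Let $L=(A\subset B)$ be indecomposable with $pA=0$. Then $V_1^m(L)$ is
one-dimensional if $L\cong P_1^m$, and zero otherwise.
\end{lemma}

\begin{proof}
Here $\oB=B/p^mB$. For $L=P_1^m$, both $X$ and $Y$ are the socle of
$P^m$, which is one-dimensional.

Suppose that $V_1^m(L)\ne0$. Then there is $b\in B$ such that $p^{m-1}b$
lies in $A$ but not in $p^mB$. As $p^mb\in pA=0$, the assignment
$1\mapsto b$ defines a morphism $u\colon P_1^m\to L$. The composition
$P^m\to B\to\oB$ is nonzero on the socle, so it is a monomorphism, and
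it splits by $(*)$. This gives $r\colon B\to P^m$ with $ru=1$. Since
$pA=0$, we have $r(A)\subset p^{m-1}P^m$, so $r$ is a morphism
$L\to P_1^m$. Thus $P_1^m$ is a direct summand of $L$, and
$L\cong P_1^m$.
\end{proof}

\section{The three numbers}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that each number is the dimension of $V=V_\ell^m(M)=X\cap Y$.

\smallskip
(1) Reducing $B/p^\ell A$ and $B/p^{\ell-1}A$ modulo $p^m$ gives $\oB$
and $\oB/X$. Now $p^{m-1}\oB=Y$ and $p^{m-1}(\oB/X)=(X+Y)/X\cong Y/V$.
So the number of entries $\ell$ in row $m$ is
$$(\gamma^\ell)'_m-(\gamma^{\ell-1})'_m=\dim Y-\dim Y/V=\dim V.$$

\smallskip
(2) By definition, $V=V_1^m(N)$. Write $N$ in any way as a direct sum of
indecomposable embeddings. Their submodules are killed by $p$, so by
Lemma~\ref{split}, exactly $\dim V$ of the summands are isomorphic to
$P_1^m$.

\smallskip
(3) A linear map $f\colon B\to P^m$ always kills $p^mB$, and it takes
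$A$ into $p^{m-\ell}P^m$ if and only if it kills $p^\ell A$. Hence
$$\Hom_\cS(M,P_\ell^m)=\Hom_R(\oB,P^m).$$
In the same way, a morphism $f\colon M\to P_\ell^m$ factors through the
inclusion of $P_{\ell-1}^m$ if and only if $f(X)=0$. For $\ell<m$, it
factors through the inclusion of $P_\ell^{m-1}$ if and only if
$f(B)\subset pP^m$, that is, $f(Y)=0$. So $\Im\Hom_\cS(M,g_\ell^m)$
consists of the sums of a map which kills $X$ and a map which kills $Y$.
This holds for $\ell=m$ too, because then $X\subset Y$.

By $(*)$, the functor $D=\Hom_R(-,P^m)$ turns the exact sequence of
$R/(p^m)$-modules $0\to V\to\oB\to\oB/X\oplus\oB/Y$ into an exact
sequence
$$D(\oB/X)\oplus D(\oB/Y)\longrightarrow D\oB\longrightarrow DV
  \longrightarrow0.$$
We have just identified the middle term with $\Hom_\cS(M,P_\ell^m)$, and
the image of the first map with $\Im\Hom_\cS(M,g_\ell^m)$. Therefore
restriction to $V$ is an isomorphism
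\begin{equation}
\Cok\Hom_\cS(M,g_\ell^m)\;\cong\;DV=\Hom_k(V,\soc P^m),\tag{$**$}
\end{equation}
and the right-hand side is a $k$-vector space of dimension $\dim V$.
\end{proof}

\section{The composition pairing}\label{section-form}

The proof of the theorem is complete. We add a consequence of $(**)$,
which says in particular that a morphism $M\to P_\ell^m$ factors through
$g_\ell^m$ precisely when it vanishes on $V_\ell^m(M)$.

\smallskip
For $1\le\ell\le m\le n$ put
$$C=\big(R\cdot(p^{m-\ell},-1)\subset P^n\oplus P^{\ell-1}\big)
\quad\text{if }\ell<m,\qquad C=P_n^n\quad\text{if }\ell=m.$$
This is the explicit form, computed in \cite[Section~4]{entries}, of the
object called $C_\ell^m$ there. For $\ell<m$, the non-degeneracy
statement below is proved in that paper by means of an Auslander-Reiten
sequence. We can instead write down the required map.

\begin{proposition}[{\cite[Proposition~1]{entries}}]
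The space $\Cok\Hom_\cS(C,g_\ell^m)$ has dimension one. If
$M=(A\subset B)$ satisfies $p^nB=0$ and $f\colon M\to P_\ell^m$ does not
factor through $g_\ell^m$, then there is $q\colon C\to M$ such that $fq$
does not factor through $g_\ell^m$ either.
\end{proposition}

\begin{proof}
Let $x$ be the generator $1$ of $P^n$, and let $c$ be the given
generator of the submodule of $C$, with $c=x$ if $\ell=m$. Then
$p^{\ell-1}c=p^{m-1}x$, so the class of $p^{m-1}x$ is a basis of
$V_\ell^m(C)$. This proves the first claim.

Choose $v\in V_\ell^m(M)$ with $f(v)\ne0$. It is represented both by
some $p^{\ell-1}a$ with $a\in A$ and by some $p^{m-1}b$ with $b\in B$.
The difference lies in $p^\ell A+p^mB$, so after changing $a$ modulo
$pA$ and $b$ modulo $pB$ we have $p^{\ell-1}a=p^{m-1}b$. If $\ell<m$,
define $q$ by $(1,0)\mapsto b$ and $(0,1)\mapsto p^{m-\ell}b-a$; these
elements are killed by $p^n$ and $p^{\ell-1}$, respectively. If
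$\ell=m$, put $q(x)=a$. In both cases $q(c)=a$, so $q$ is a morphism
$C\to M$, and $fq(p^{\ell-1}c)=f(v)\ne0$. Thus $fq$ does not vanish on
$V_\ell^m(C)$.
\end{proof}

\section{Example: A cyclic submodule of $P^3\oplus P^1$}

Let $B=P^3\oplus P^1$ have generators $x$ and $y$, and let $A=R(px+y)$.
The tableau is given by $\gamma^0=(2)$, $\gamma^1=(2,1)$,
$\gamma^2=(3,1)$, so it has an entry $1$ in row~$1$ and an entry $2$ in
row~$3$. Here are three of the intersections.
$$
\begin{array}{c|c|c|c|c}
(\ell,m)&\oB&X&Y&\dim V_\ell^m\\ \hline
(1,1)&P^1\oplus P^1&Ry&Rx\oplus Ry&1\\
(1,2)&P^2\oplus P^1&R(px+y)&Rpx&0\\
(2,3)&P^3\oplus P^1&Rp^2x&Rp^2x&1
\end{array}
$$
The subfactors for $\ell=1$ and $\ell=2$ are $P_0^2\oplus P_1^1$ and
$P_1^3\oplus P_0^1$, in agreement with the last column.

For $(\ell,m)=(1,2)$, the spaces $X$ and $Y$ are distinct lines, so
every morphism to $P_1^2$ factors through $g_1^2$. For instance, if we
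record maps by their values on $x$ and $y$, the projection onto $P_1^2$
is $(1,0)=(1,-p)+(0,p)$. The first summand kills $X$ and the second
kills $Y$.

\end{document}
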